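\documentclass[letterpaper,12pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{A Short Count of Path Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A {\em path system} selects one path between every two of $n$ vertices.
Cizma and Linial proved that $n^{\frac{n^2}{2}(1-o(1))}$ path systems are
consistent, while the number of those that consist of the unique geodesics of
a weighted graph lies between $2^{(0.51-o(1))n^2}$ and $2^{(1.38-o(1))n^2}$.
We give a short, elementary and self-contained proof. The main step is to
encode a system of geodesics by the number of paths through each edge.

As a by-product, the constants $0.51$ and $1.38$ improve to $1$ and $1.37$.
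\end{abstract}

\section{Introduction}
Put positive weights on the edges of a complete graph. If no ties occur, every
two vertices are joined by a single shortest path, or {\em geodesic}. A
collection of paths that arises in this way is called a {\em strictly metric}
path system. Such a system is {\em consistent}: it contains all subpaths of
its paths. How much of being strictly metric does consistency capture?
Cizma and Linial \cite{CL} showed, by counting, that it captures very little.
The purpose of this note is to simplify their proof.

\subsection{Main Results and Earlier Work}
Write $\mathscr{P}_n$, $\mathscr{M}_n$ and $\mathscr{S}_n$ for the families of
consistent, consistent metric, and strictly metric path systems on $n$
vertices. The main result of \cite{CL} has two parts, Theorems 3.4 and 5.1
there:
\begin{gather}
n^{\frac{n^2}{2}(1-o(1))}\le|\mathscr{M}_n|\le|\mathscr{P}_n|
   \le n^{\frac{n^2}{2}},\label{eq:consistent}\\
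2^{0.51n^2(1-o(1))}\le|\mathscr{S}_n|\le 2^{1.38n^2(1-o(1))}.\label{eq:strict}
\end{gather}
We prove \eqref{eq:consistent} in Theorem~\ref{thm:consistent}. Most of the
work in \cite{CL} goes into \eqref{eq:strict}, which we obtain
(Theorem~\ref{thm:strict}) in the sharper form
\[10^{\,n(n-3)/6}\le|\mathscr{S}_n|\le(20/3)^{\binom n2}
  \qquad\text{for all } n\ge 3.\]
The same construction with a larger parameter gives
$|\mathscr{S}_n|\ge 2^{n^2(1-o(1))}$ (Proposition~\ref{prop:large}). This is
an addition, and is not needed for \eqref{eq:strict}.

Let us compare our argument with that of \cite{CL}, the only earlier proof that
we know of. There, the upper bound in \eqref{eq:strict} is reached by
translating paths into colinear triples of a metric, applying a criterion for
a set of triples to come from a pseudometric, and counting the signatures of
r\'esum\'es. We need none of these notions. A strictly metric system is
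determined by the loads that it puts on the edges, and consistency forces
the square roots of the loads to have a small sum. The two lower bounds in
\cite{CL} use random graphs and concentration, and the second also uses a
perfect matching and random noise. We replace both by explicit constructions
that are counted by multiplying independent choices.

Several ideas are borrowed. Bounds of the form $C^{n^2}$ on the number of
shortest-path patterns go back to Graham, Yao and Yao \cite{GYY}. The plan of
encoding a system by an integer vector and then counting vectors is that of
\cite{CL}, who credit \cite{GYY} for inspiration. Lemma~\ref{lem:determine} is
essentially the easy direction of Bodwin's characterization of unique shortest
paths in terms of flows \cite{Bo}. What we add is Lemma~\ref{lem:small}, which
makes it usable for counting. The upper bound in \eqref{eq:consistent} is
proved as in \cite{CL}. The use of two-edge paths in the lower bounds comes
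from there as well, and our light blocks take over the role of their light
matching.

\section{Path Systems}
All paths are simple, undirected paths in the complete graph $K_n$ on $[n]$,
where $n\ge3$. A {\em path system} $\mathcal{P}$ consists of one $uv$-path
$P_{u,v}=P_{v,u}$ for each pair of distinct vertices $u,v$. Given weights
$w:E(K_n)\to\mathbb{R}_{>0}$, a {\em $w$-geodesic} is a path of least total
weight among the paths with the same ends. The system $\mathcal{P}$ is
\begin{enumerate}[label={\arabic*)}]
\item {\em consistent} if, whenever distinct vertices $x,y$ lie on $P_{u,v}$,
the part of $P_{u,v}$ between them is $P_{x,y}$;
\item {\em metric} if, for some $w$, each $P_{u,v}$ is a $w$-geodesic;
\item {\em strictly metric} if, for some $w$, each $P_{u,v}$ is the only
$w$-geodesic between $u$ and $v$.
\end{enumerate}
Subpaths of geodesics are geodesics, so a strictly metric system is
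consistent. Thus $\mathscr{S}_n\subseteq\mathscr{M}_n\subseteq\mathscr{P}_n$.

\section{Counting Consistent Path Systems}
\begin{theorem}\label{thm:consistent}
The numbers of consistent metric systems and of consistent systems satisfy
\[n^{\frac{n^2}{2}(1-o(1))}\le|\mathscr{M}_n|\le|\mathscr{P}_n|
  \le n^{\binom n2}.\]
\end{theorem}
\begin{proof}
Given $\mathcal{P}\in\mathscr{P}_n$, write down for each $u<v$ the vertex $z$
that follows $u$ on $P_{u,v}$. If $z=v$, then $P_{u,v}$ is an edge. If not, it
is the edge $uz$ followed by $P_{z,v}$, which has fewer edges. By induction on
the number of edges, the list determines every path. Hence
$|\mathscr{P}_n|\le n^{\binom n2}$.

For the lower bound, fix a set $H$ of $h=\lceil n/\ln n\rceil$ vertices. Join
every pair that meets $H$ by an edge. Join every other pair $u,v$ by a path
$uzv$, with $z\in H$ chosen freely for that pair. The system is consistent,
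since both $uz$ and $zv$ meet $H$. Its paths are geodesics when the edges that
meet $H$ weigh $1$ and the others weigh $2$. Therefore
$|\mathscr{M}_n|\ge h^{\binom{n-h}{2}}=n^{\frac{n^2}{2}(1-o(1))}$.
\end{proof}

\section{Counting Strictly Metric Path Systems}
\begin{theorem}\label{thm:strict}
For every $n\ge3$,
\[10^{\,n(n-3)/6}\le|\mathscr{S}_n|\le(20/3)^{\binom n2}.\]
\end{theorem}
This implies \eqref{eq:strict}, because $\frac16\log_2 10>0.55$ and
$\frac12\log_2\frac{20}{3}<1.37$.

We begin with the weights for the lower bound. Split $[n]$ into {\em blocks}
$B_1,B_2,\dots$ of size $b$, where the last block may be smaller. An edge
between different blocks is a {\em cross edge}. A {\em link} is a pair $(v,i)$
with $v\in B_j$ for some $j>i$. There are at least $n(n-b)/2$ cross edges, and
each link $(v,i)$ accounts for $b$ of them, those from $v$ to $B_i$. So there
are at least $n(n-b)/(2b)$ links.

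Choose a non-empty set $S_{v,i}\subseteq B_i$ for every link. Give the edges
inside $B_i$ weight $i$, and for each link $(v,i)$ and $t\in B_i$ set
\[w(vt)=\begin{cases} n & t\in S_{v,i},\\ 2n & t\notin S_{v,i}.\end{cases}\]

\begin{lemma}\label{lem:blocks}
The $w$-geodesics are exactly the following paths:
\begin{enumerate}[label=(\roman*)]
\item the edges inside the blocks;
\item the edges $vt$, where $(v,i)$ is a link and $t\in S_{v,i}$;
\item the paths $vst$, where $(v,i)$ is a link, $s\in S_{v,i}$ and
$t\in B_i\setminus S_{v,i}$.
\end{enumerate}
\end{lemma}
\begin{proof}
An edge inside $B_i$ weighs $i\le n$. Any other path between its ends weighs
at least $2i$ if it stays in $B_i$, and at least $2n$ if it leaves.

Now let $v\in B_j$ and $t\in B_i$ with $j>i$. Every $vt$-path has a cross
edge, and cross edges weigh at least $n$. So if $t\in S_{v,i}$, the edge $vt$
is the only geodesic. If $t\notin S_{v,i}$, the paths in (iii) weigh $n+i<2n$.
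A $vt$-path of weight at most $n+i$ has just one cross edge, of weight $n$,
and it has no edge inside $B_j$, since $j>i$. It therefore goes from $v$
directly to some $s\in S_{v,i}$, and can afford only one more edge.
\end{proof}

As there are finitely many paths, a small enough perturbation of $w$ creates
no new geodesics. We will use one to break the ties in (iii).

For the upper bound, define the {\em load} $\ell_{\mathcal{P}}(e)$ of an edge
$e$ of $K_n$ as the number of paths of $\mathcal{P}$ that contain $e$.

\begin{lemma}\label{lem:determine}
If $\mathcal{P},\mathcal{Q}\in\mathscr{S}_n$ and
$\ell_{\mathcal{P}}=\ell_{\mathcal{Q}}$, then $\mathcal{P}=\mathcal{Q}$.
\end{lemma}
\begin{proof}
Take weights $w$ whose unique geodesics are the paths of $\mathcal{P}$. Then
\[\sum_{u<v}w(P_{u,v})=\sum_e\ell_{\mathcal{P}}(e)w(e)
 =\sum_e\ell_{\mathcal{Q}}(e)w(e)=\sum_{u<v}w(Q_{u,v}).\]
But $w(P_{u,v})\le w(Q_{u,v})$ for each pair, with equality only if
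$P_{u,v}=Q_{u,v}$.
\end{proof}

The loads can add up to order $n^3$. Their square roots, however, average at
most $1$.

\begin{lemma}\label{lem:small}
Every $\mathcal{P}\in\mathscr{P}_n$ satisfies
$\sum_e\big\lceil 2\sqrt{\ell_{\mathcal{P}}(e)}\,\big\rceil\le n(n-1)$.
\end{lemma}
\begin{proof}
Let $a(u,v)$ be the number of vertices $t$ for which $P_{u,t}$ leaves $u$
along the edge $uv$. For every $u$ we have $\sum_{v\ne u} a(u,v)=n-1$. Suppose
that $P_{s,t}$, traversed from $s$ to $t$, steps from $u$ to $v$. By
consistency, $P_{u,t}$ leaves $u$ along $uv$, and $P_{v,s}$ leaves $v$ along
$vu$. Hence $\ell_{\mathcal{P}}(uv)\le a(u,v)\,a(v,u)$, and by the AM--GM
inequality
\[\big\lceil 2\sqrt{\ell_{\mathcal{P}}(uv)}\,\big\rceil\le a(u,v)+a(v,u),\]
the right side being an integer. Now sum over all edges $uv$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strict}]
For the lower bound, take $b=3$. Each link $(v,i)$ has $7$ choices of
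$S_{v,i}$. By Lemma~\ref{lem:blocks}, a tie occurs only for the $3$ choices of
the form $S_{v,i}=\{s,s'\}$. It is then a single tie, between $vst$ and
$vs't$, where $t$ is the third vertex of $B_i$. We can break it either way by
slightly lowering the weight of $vs$ or of $vs'$, and this affects no other
tie. So each link has $7+3=10$ options, and any combination of options yields
a strictly metric system. The option taken at $(v,i)$ can be read off the
paths from $v$ to $B_i$. Hence $|\mathscr{S}_n|\ge10^{\,n(n-3)/6}$.

For the upper bound, let $N=\binom n2$ and $q(m)=2^{-\lceil2\sqrt m\,\rceil}$.
For $j\ge1$, the exponent $\lceil2\sqrt m\,\rceil$ equals $2j$ when
$j^2-j<m\le j^2$, and $2j+1$ when $j^2<m\le j^2+j$. Thus
\[\sum_{m\ge0}q(m)=1+\frac32\sum_{j\ge1}\frac{j}{4^j}=\frac53.\]
Lemma~\ref{lem:small} says that $\prod_e q(\ell_{\mathcal{P}}(e))\ge4^{-N}$,
and Lemma~\ref{lem:determine} says that the vectors
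$\ell_{\mathcal{P}}\in\mathbb{Z}_{\ge0}^N$ are distinct for
$\mathcal{P}\in\mathscr{S}_n$. Consequently,
\[4^{-N}|\mathscr{S}_n|
 \le\sum_{\mathcal{P}\in\mathscr{S}_n}\prod_e q(\ell_{\mathcal{P}}(e))
 \le\Big(\sum_{m\ge0}q(m)\Big)^N=\Big(\frac53\Big)^N.\qedhere\]
\end{proof}

This completes the proof of \eqref{eq:consistent} and \eqref{eq:strict}.

\subsection{Larger Blocks}
Larger blocks offer more ties, and any monotone way of breaking them can be
realized. Monotone choices are also used in \cite{CL}, following \cite{GYY},
to build strictly metric systems in one fixed graph. The count below was
suggested by tropical convexity \cite{DS}, where $\binom{2b-1}{b}$ is the
number of regions cut out by $b$ generic tropical hyperplanes in dimension
$b-1$. The proof uses none of these results.

\begin{proposition}\label{prop:large}
For $1\le b\le n$ we have $|\mathscr{S}_n|\ge\binom{2b-1}{b}^{n(n-b)/(2b)}$.
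In particular, $|\mathscr{S}_n|\ge2^{n^2(1-o(1))}$.
\end{proposition}
\begin{proof}
Number the vertices of each block $1,2,\dots$, and let $\varepsilon>0$ be
small. In every block, lower the weight of the edge between the vertices
numbered $s$ and $t$ by $\varepsilon\cdot s\cdot t$.

For each link $(v,i)$, identify $B_i$ with $[b]$. Choose a non-empty set
$S=S_{v,i}\subseteq[b]$ and a non-decreasing map $g:[b]\setminus S\to S$. For
$r\in[b]$ put
\[\theta_r=\tfrac12+\max\big(\{0\}\cup\{t\in[b]\setminus S: g(t)<r\}\big),\]
and for $s\in S$ raise $w(vs)$ by $\varepsilon(\theta_1+\dots+\theta_s)$. For
$t\in[b]\setminus S$, the path $vst$ now weighs
\[n+i+\varepsilon\sum_{r=1}^{s}(\theta_r-t).\]
As $g$ is non-decreasing, $\theta_r-t$ is negative for $r\le g(t)$ and
positive for $r>g(t)$. So $s=g(t)$ is the unique minimizer. By
Lemma~\ref{lem:blocks} all geodesics are now unique, and they determine the
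pair $(S,g)$ at every link. The number of such pairs at one link is
\[\sum_{m=1}^{b}\binom bm\binom{b-1}{b-m}=\binom{2b-1}{b},\]
where $m=|S|$. This proves the first claim. For the second, use
$\binom{2b-1}{b}\ge4^b/(4b)$ with $b=\lceil\sqrt n\,\rceil$.
\end{proof}

\section{Open Questions}
\begin{itemize}
\item Cizma and Linial ask for the right constant in the exponent of
$|\mathscr{S}_n|$. We now have
\[1-o(1)\le n^{-2}\log_2|\mathscr{S}_n|\le1.37.\]
Does this quantity converge, and is the limit $1$?
\item In all the systems constructed here, every path has at most two edges.
Do strictly metric systems of this kind make up a $2^{-o(n^2)}$ fraction of
$\mathscr{S}_n$?
\end{itemize}

\end{document}
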